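\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\M}{\mathcal{M}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pl}{\partial}
\newcommand{\cjg}{\langle}
\newcommand{\cjd}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Op}{Op}

\title[First band of Ruelle resonances by integration by parts]{The first band of Ruelle resonances in dimension $3$ by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ceki\'c and Guillarmou on the first band of Ruelle resonances of a contact Anosov flow in dimension $3$, with a potential and with stronger resolvent bounds. The resonances are located by $L^2$ energy identities for an average along stable leaves, together with one application of Stokes' formula. No semiclassical measures, propagation estimates, wave packet transforms or exotic calculus for the horocyclic vector fields are needed.
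\end{abstract}

\maketitle

\section{Introduction}

At high frequency, the Ruelle resonances of a contact Anosov flow lie in vertical bands, as Faure and Tsujii have shown \cite{FaTs1,FaTs2,FaTs3}. For the first band in dimension $3$, Ceki\'c and Guillarmou \cite{CeGu} found a shorter argument based on semiclassical measures. The purpose of this note is to derive their theorem from a few integrations by parts on the manifold itself.

Let $X$ be a smooth vector field on a closed Riemannian $3$-manifold $(\M,g)$ whose flow $\varphi_t$ is Anosov, with orientable stable and unstable bundles $E_s,E_u$. We suppose that the flow is contact: the $1$-form $\alpha$ with $\alpha(X)=1$ and kernel $E_s\oplus E_u$ is smooth, and $\alpha\wedge d\alpha$ vanishes nowhere. The extreme expansion rates are
\[
\nu_{\min}:=\lim_{t\to\infty}\inf_{\M}\frac1t\log\|d\varphi_t|_{E_u}\|,\qquad
\nu_{\max}:=\lim_{t\to\infty}\sup_{\M}\frac1t\log\|d\varphi_t|_{E_u}\|.
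\]
The resolvent $(-X-s)^{-1}$, defined on $L^2$ for $\Re s>0$, continues meromorphically to $\cc$ as a map $C^\infty(\M)\to\mc D'(\M)$ \cite{BuLi,FaSj}. Its poles are the \emph{Ruelle resonances}. For $0<h\le1$ put $\|u\|_{H^N_h}:=\|(1+h^2\Delta_g)^{N/2}u\|_{L^2}$. For $N>0$ and small $h$, let $\mc H^N_h$ be the anisotropic Sobolev space of Faure and Sj\"ostrand, which is the space used in \cite{CeGu} (see Section \ref{sec:spaces}). Uniformly in $h$,
\begin{equation}\label{eq:sandwich}
C^{-1}\|u\|_{H_h^{-N}}\le\|u\|_{\mc H_h^N}\le C\|u\|_{H_h^N}.
\end{equation}

\begin{theo}\label{th:1}
Let $X$ be as above, let $P:=-X$ and let $\eps>0$. Each of the regions
\[
\mc S_0(\eps):=\Big\{\Re s>-\frac{\nu_{\min}}2+\eps\Big\},\qquad
\mc S_1(\eps):=\Big\{-\nu_{\min}+\eps<\Re s<-\frac{\nu_{\max}}2-\eps\Big\}
\]
contains finitely many resonances of $P$, and as $|s|\to\infty$
\begin{equation}\label{eq:classical}
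\begin{aligned}
\|(P-s)^{-1}\|_{H^{1/2}\to H^{-1/2}}&=\mc O(|s|^{1/2}), && s\in\mc S_0(\eps),\\
\|(P-s)^{-1}\|_{H^{1}\to H^{-1}}&=\mc O(1), && s\in\mc S_0(\eps)\cup\mc S_1(\eps).
\end{aligned}
\end{equation}
Moreover, there is $\sigma=\sigma(\eps)<1$ such that for every $A>1$, uniformly for $|\Im\lambda|\in[A^{-1},A]$, as $h\to0$
\begin{equation}\label{eq:semiclassical}
\begin{aligned}
\|(hP-\lambda)^{-1}\|_{\mc H_h^N\to\mc H_h^N}&=\mc O(h^{-3/2}), && h^{-1}\lambda\in\mc S_0(\eps),\quad N\ge\tfrac12,\\
\|(hP-\lambda)^{-1}\|_{\mc H_h^N\to\mc H_h^N}&=\mc O(h^{-1-\sigma}), && h^{-1}\lambda\in\mc S_1(\eps),\quad N\ge1.
\end{aligned}
\end{equation}
\end{theo}

This contains \cite[Theorem 1]{CeGu}, where the four bounds are $o(|s|)$, $\mc O(|s|)$, $o(h^{-2})$ and $\mc O(h^{-2})$. A spectral gap of unspecified size goes back to Dolgopyat \cite{Do} and Liverani \cite{Li}. The region $\mc S_0(\eps)$ is due to Tsujii \cite{Ts}, with another proof by Nonnenmacher and Zworski \cite{NoZw}. The results of Faure and Tsujii go further than Theorem \ref{th:1}: they cover all dimensions and all bands, with a wider second strip and with uniform resolvent bounds on spaces defined by wave packets.

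The closest work is \cite{CeGu}, which adapts a method of Dyatlov \cite{Dy1}. From these two papers we keep the plan of first bounding an unstable derivative and then using the contact condition. The commutation relation that gives this bound was exploited by Faure and Guillarmou \cite{FaGu}, after \cite{DFG} in constant curvature. Our norm involves averages along stable leaves and one unstable derivative. It is an $L^2$ variant of the norms of Blank--Keller--Liverani \cite{BKL}, Liverani \cite{Li} and Gou\"ezel--Liverani \cite{GoLi}.

Here is an outline. Take vector fields $S,U$ spanning $E_s,E_u$, with $[X,S]=rS$, $[X,U]=-rU$ and $[U,S]=X$ modulo $\ker\alpha$. Fix a small $\kappa>0$, independent of $s$. The operator $J=(1+\kappa S)^{-1}$ averages along stable leaves. Suppose that $(X+s)u=0$ and $Uu=0$, as is the case for a resonant state in the first band, and put $z=J^2u$. Commuting $X$ and $U$ with $J$ gives
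\[
(X+s)z\approx-2r(1-J)z,\qquad Uz\approx2\kappa sJz .
\]
When $|\Im s|$ is large, the second relation and Stokes' formula imply $\Re\cjg r(1-J)z,z\cjd\approx\frac14\cjg rz,z\cjd$. Pairing the first relation with $z$, we find
\[
\Re s\,\|z\|^2\approx-\tfrac12\cjg rz,z\cjd,
\]
which confines $s$ to the band. Stokes' formula plays here the role that the symmetry of the Casimir operator plays in constant curvature. Each function is differentiated only once, so the low regularity of $S$ and $U$, for which \cite{CeGu} develops an exotic calculus, costs only the short Lemma \ref{l:mult}.

A potential makes no difference to this computation. For a real function $V$, set
\[
V_{\min}:=\lim_{t\to\infty}\inf_{\M}\frac1t\int_0^tV\circ\varphi_{t'}\,dt',\qquad
V_{\max}:=\lim_{t\to\infty}\sup_{\M}\frac1t\int_0^tV\circ\varphi_{t'}\,dt'.
\]
The following statement contains Theorem \ref{th:1} and \cite[Theorem 2]{CeGu}.

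\begin{theo}\label{th:2}
Let $V\in C^\infty(\M;\rr)$. All the conclusions of Theorem \ref{th:1} hold for $P:=-X+V$, with the same spaces $\mc H_h^N$ and with
\begin{align*}
\mc S_0(\eps)&:=\Big\{\Re s>-\frac{\nu_{\min}}2+V_{\max}+\eps\Big\},\\
\mc S_1(\eps)&:=\Big\{-\nu_{\min}+V_{\max}+\eps<\Re s<-\frac{\nu_{\max}}2+V_{\min}-\eps\Big\}.
\end{align*}
\end{theo}

The finiteness statement and the $H^1\to H^{-1}$ bound use only the Hurder--Katok regularity theorem and textbook functional analysis. Pseudodifferential operators serve only to define $\mc H_h^N$ and to carry our estimate over to these spaces. That step is done in Appendix \ref{app}, and does not see the band.

\section{Anosov flows and resolvents}

\subsection{Dynamical background}\label{sec:dyn}
We write $\|\cdot\|$ and $\cjg\cdot,\cdot\cjd$ for the norm and inner product of $L^2(\M,\alpha\wedge d\alpha)$, linear in the first argument. The flow preserves $\alpha$, so $\iota_Xd\alpha=0$ and $X$ is skew-symmetric.

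By Hurder and Katok \cite{HuKa} (see also \cite[Lemma 2.1]{FaGu}), the bundles $E_s,E_u$ are of class $C^{2-}$, where $C^{k-}:=\bigcap_{\delta>0}C^{k-\delta}$. Let $S$ be a unit section of $E_s$, and let $U$ be the section of $E_u$ with $d\alpha(S,U)=1$. The invariance of $E_s$, $E_u$ and $d\alpha$, and the identity $\alpha([U,S])=d\alpha(S,U)$, give
\begin{equation}\label{eq:brackets}
[X,S]=rS,\qquad[X,U]=-rU,\qquad[U,S]=X+aU+bS,
\end{equation}
with $r=-\frac12(\mc L_Xg)(S,S)\in C^{2-}$ and $a,b\in C^{1-}$. Thus $d\varphi_t$ multiplies $U$ by $\exp\int_0^tr\circ\varphi_{t'}\,dt'$ and divides $S$ by the same factor. In particular $r_{\min}=\nu_{\min}$ and $r_{\max}=\nu_{\max}$, and the reversed flow has the same rates.

These bounds on averages can be made pointwise. For $q\in C^1(\M)$ and $T>0$,
\[
q+X\theta_q=\frac1T\int_0^Tq\circ\varphi_t\,dt,\qquad\text{where }\ \theta_q:=\int_0^T\Big(1-\frac tT\Big)\,q\circ\varphi_t\,dt.
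\]
Replacing $(S,U)$ by $(e^{\theta_r}S,e^{-\theta_r}U)$ changes $r$ to $r+X\theta_r$, and preserves the form of \eqref{eq:brackets} and the regularity of its terms. Replacing $P$ by $e^{\theta_V}Pe^{-\theta_V}$ changes $V$ to $V+X\theta_V$. Given $\delta>0$, we can therefore take $T$ large and arrange that
\begin{equation}\label{eq:pointwise}
\nu_{\min}-\delta\le r\le\nu_{\max}+\delta,\qquad V_{\min}-\delta\le V\le V_{\max}+\delta\qquad\text{on }\M.
\end{equation}

\begin{lemm}\label{l:stokes}
Every $y\in C^1(\M)$ satisfies $2\Im\cjg Uy,Sy\cjd=\Im\cjg Xy,y\cjd$.
\end{lemm}
\begin{proof}
By density we may take $y$ smooth. Evaluation on the frame $(X,S,U)$ shows that
\[
d(y\,d\bar y\wedge\alpha)=dy\wedge d\bar y\wedge\alpha-y\,d\bar y\wedge d\alpha=(Sy\,U\bar y-Uy\,S\bar y-y\,X\bar y)\,\alpha\wedge d\alpha.
\]
Integrate over $\M$ and take imaginary parts.
\end{proof}

\subsection{The resolvent and the anisotropic spaces}\label{sec:spaces}
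From now on $P=-X+V$, and $R(s):C^\infty\to\mc D'$ is the continuation of $(P-s)^{-1}=-\int_0^\infty e^{t(P-s)}dt$ from large $\Re s$.

Let $\mc E$ be the completion of $C^\infty(\M)$ for a Hilbert norm which lies between two Sobolev norms and satisfies $\|e^{tP}u\|_{\mc E}\le Ce^{Ct}\|u\|_{\mc E}$ for $t\ge0$. Let $\iota:\mc E\to\mc D'(\M)$ be the continuous extension of the identity. Then $e^{tP}$ is a strongly continuous semigroup on $\mc E$. We still call its generator $P$, and equip the domain $\mc D(P)$ with the graph norm. Being dense and invariant, $C^\infty(\M)$ is a core \cite[Proposition II.1.7]{EnNa}. Hence a priori estimates for smooth functions extend to $\mc D(P)$. We use the following standard argument twice.

\begin{lemm}\label{l:fredholm}
Let $\Omega\subset\cc$ be a connected open set containing all large real numbers. Suppose that for each $s\in\Omega$ there is a compact operator $K$ from $\mc D(P)$ to a Hilbert space $\mc F$ with
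\[
\|u\|_{\mc E}\le C_s\big(\|(P-s)u\|_{\mc E}+\|Ku\|_{\mc F}\big),\qquad u\in C^\infty(\M).
\]
If $s\in\Omega$ and $P-s$ is injective on $\mc D(P)$, then it is invertible, $s$ is not a resonance, and $R(s)=\iota(P-s)^{-1}$ on $C^\infty(\M)$. Conversely, if $\iota$ is injective and $s\in\Omega$ is not a resonance, then $P-s$ is invertible.
\end{lemm}
\begin{proof}
By the estimate, $P-s:\mc D(P)\to\mc E$ has finite-dimensional kernel and closed range. Its index is constant on $\Omega$ \cite[\S IV.5]{Ka}, and is zero because $P-s$ is invertible for large $\Re s$. By the analytic Fredholm theorem, $(P-s)^{-1}$ is meromorphic on $\Omega$. The identity $R(s)=\iota(P-s)^{-1}$ holds for large $\Re s$, hence on $\Omega$. This proves the first claim. Under the assumptions of the second, the singular Laurent coefficients of $(P-s)^{-1}$ vanish on the dense subspace $C^\infty(\M)$, so they vanish.
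\end{proof}

Let $\Phi_t=(d\varphi_t^{-1})^T$ be the lifted flow on $T^*\M$. Let $E_u^*$ and $E_s^*$ be the annihilators of $\rr X\oplus E_u$ and $\rr X\oplus E_s$. By \cite{FaSj} (see also \cite[\S3.2]{Dy2}), there is a smooth function $m:T^*\M\setminus0\to[-1,1]$, homogeneous of degree $0$, such that
\begin{equation}\label{eq:order}
m=-1\text{ near }E_u^*,\qquad m=1\text{ near }E_s^*,\qquad m\circ\Phi_t\le m\ \text{ for }t\ge0.
\end{equation}
Take a smooth $W>0$ equal to $|\xi|^{Nm}$ for $|\xi|\ge1$. For small $h$, its semiclassical quantization $\Op_h(W)$ is invertible, and one sets $\mc H_h^N:=\Op_h(W)^{-1}L^2$. This space contains $C^\infty(\M)$ densely and satisfies \eqref{eq:sandwich}. The following reduction is proved in Appendix \ref{app}.

\begin{prop}\label{p:transfer}
Fix $N,\eps,A>0$, and let $h$ be small. If $\Re s>V_{\max}-N\nu_{\min}+\eps$, $|\Im s|<A/h$ and $s$ is not a resonance, then $P-s$ is invertible on $\mc H_h^N$ and
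\[
\|R(s)\|_{\mc H_h^N\to\mc H_h^N}\le C\big(1+\|R(s)\|_{H_h^1\to H_h^{-1}}\big),
\]
with $C$ independent of $s$ and $h$.
\end{prop}

\section{Stable averages and energy estimates}\label{sec:energy}

In this section and the next we assume that $r>0$. We fix $\sigma\in(0,1)$ and $c>0$, and let $s$ range over the half-plane
\[
\Omega:=\{s\in\cc\mid\Re s-V+\sigma r>c\ \text{ on }\M\}.
\]
The parameters $0<\tau\le\kappa$ are small. Constants, including those implied by $\lesssim$ and $\mc O$, do not depend on $\tau$, $\kappa$ or $s$. In an identity between functions, $\mc O$ refers to the $L^2$ norm.

\subsection{The averaging operator}
Let $\psi_t$ be the flow of $S$, and define
\[
J_\tau v:=\int_0^\infty e^{-t}\,v\circ\psi_{-\tau t}\,dt.
\]
Since $\|d\psi_t\|\le e^{C|t|}$, this operator preserves $C^0$ and $C^1$, and $\|J_\tau\|_{L^2\to L^2}\le1+C\tau$. Integration by parts in $t$ shows that $J_\tau$ is the inverse of $1+\tau S$, acting on continuous functions with a continuous derivative along $S$. Consequently
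\begin{equation}\label{eq:J}
\tau SJ_\tau=1-J_\tau,\qquad-\tau\pl_\tau J_\tau=(1-J_\tau)J_\tau.
\end{equation}

\begin{lemm}\label{l:commute}
Let $q,v\in C^1(\M)$, let $Y$ be a $C^1$ vector field and put $w=J_\tau v$. Then
\begin{align}
qw&=J_\tau(qv)+\mc O(\tau\|w\|),\label{eq:comq}\\
Yw&=J_\tau\big(Yv-\tau[Y,S]w\big),\label{eq:comY}\\
(X+q)w&=J_\tau(X+q)v-r(1-J_\tau)w+\mc O(\tau\|w\|).\label{eq:comX}
\end{align}
The constants depend on $q$ only through $\sup|Sq|$.
\end{lemm}
\begin{proof}
For \eqref{eq:comq}, apply $J_\tau$ to $(1+\tau S)(qw)=qv+\tau(Sq)w$.

Both $w$ and $Sw=(v-w)/\tau$ are $C^1$, so $t\mapsto w\circ\psi_t$ is differentiable with values in $C^1$. Differentiating $(Yw)\circ\psi_t=(\psi_t^*Y)(w\circ\psi_t)$ at $t=0$, we see that $Yw$ has the continuous derivative $Y(Sw)-[Y,S]w$ along $S$. Thus $(1+\tau S)Yw=Yv-\tau[Y,S]w$, which is \eqref{eq:comY}.

For $Y=X$, the commutator term is
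\[
J_\tau(\tau rSw)=(1-J_\tau)(rw)-\tau J_\tau\big((Sr)w\big)=r(1-J_\tau)w+\mc O(\tau\|w\|).
\]
Together with \eqref{eq:comq}, this gives \eqref{eq:comX}.
\end{proof}

Set $Q_\tau(w):=\Re\cjg r(1-J_\tau)w,w\cjd$. Pairing \eqref{eq:comX} with $w=J_\tau v$ gives the energy identity
\begin{equation}\label{eq:energy}
\cjg(\Re q)w,w\cjd+Q_\tau(w)=\Re\cjg J_\tau(X+q)v,w\cjd+\mc O(\tau\|w\|^2).
\end{equation}
Also, by \eqref{eq:comq} with $q=\sqrt r$ and the bound $\|J_\tau\|\le1+C\tau$,
\begin{equation}\label{eq:Q}
Q_\tau(w)=\Re\cjg(1-J_\tau)\sqrt r\,w,\sqrt r\,w\cjd+\mc O(\tau\|w\|^2)\ge-C\tau\|w\|^2.
\end{equation}

\subsection{Two norms}
Write $J:=J_\kappa$, and let $d\rho:=(\tau/\kappa)^{2\sigma}\,d\tau/\tau$ on $(0,\kappa]$. For smooth $u$, define
\[
\|u\|_*^2:=\|Ju\|^2+\int_0^\kappa\|J_\tau u\|^2\,d\rho,\qquad\|u\|_{\mc B}^2:=\|u\|_*^2+\|JUu\|^2.
\]
One may think of $\|\cdot\|_*$ as a Sobolev norm of order $-\sigma$ along $S$. We have
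\begin{equation}\label{eq:compare}
h^\sigma\|u\|_{H_h^{-1}}\lesssim\|u\|_*\lesssim\|u\|,\qquad0<h\le1.
\end{equation}
The second inequality is clear. For the first, $u=(1+\tau S)J_\tau u$ gives $\|u\|_{H_h^{-1}}\lesssim\|J_\tau u\|$ whenever $\tau\le h$. Take $\tau=\kappa$ if $h\ge\kappa$, and average over $\tau\in[h/2,h]$ otherwise.

\begin{lemm}\label{l:energy}
Let $\kappa$ be small enough, $s\in\Omega$, $u\in C^\infty(\M)$ and $f=(X+s-V)u$. Then
\[
\|u\|_*\lesssim\|J^2u\|+\|f\|_*,\qquad\|JUu\|\lesssim\|JUf\|+\|u\|_*.
\]
Moreover, $\|e^{tP}u\|_{\mc B}\le e^{Ct}\|u\|_{\mc B}$ for $t\ge0$.
\end{lemm}
\begin{proof}
Use \eqref{eq:energy} with $q=s-V$, $v=u$ and $w_\tau=J_\tau u$. At $\tau=\kappa$, the inequality $\Re s-V+r>c$ gives
\[
(c-C\kappa)\|Ju\|^2\le\Re\cjg rJ^2u+Jf,Ju\cjd,\qquad\text{so}\qquad\|Ju\|\lesssim\|J^2u\|+\|f\|_*.
\]
Next, $Q_\tau(w_\tau)=-\frac12\tau\pl_\tau\cjg rw_\tau,w_\tau\cjd$ by \eqref{eq:J}. Integrate \eqref{eq:energy} against $d\rho$ and integrate by parts in $\tau$. There is no boundary term at $0$, since $w_\tau$ is bounded in $L^2$. We obtain
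\[
\int_0^\kappa\cjg(\Re s-V+\sigma r)w_\tau,w_\tau\cjd\,d\rho\le\tfrac12\cjg rJu,Ju\cjd+\|f\|_*\|u\|_*+C\kappa\|u\|_*^2.
\]
As $s\in\Omega$, this yields $\|u\|_*\lesssim\|Ju\|+\|f\|_*$, and the first estimate follows.

By \eqref{eq:brackets},
\[
(X+s-V+r)Uu=Uf+(UV)u.
\]
Since $UV\in C^1$, we have $\|J((UV)u)\|\lesssim\|Ju\|$ by \eqref{eq:comq}. The second estimate now follows from \eqref{eq:energy} and \eqref{eq:Q}, with $\tau=\kappa$, $q=s-V+r$ and $v=Uu$.

Finally, $u_t=e^{tP}u$ satisfies $\pl_tu_t=-(X-V)u_t$ and $\pl_tUu_t=-(X-V+r)Uu_t+(UV)u_t$. So \eqref{eq:energy}, with $q=-V$ and with $q=r-V$, gives $\pl_t\|u_t\|_{\mc B}^2\le C\|u_t\|_{\mc B}^2$.
\end{proof}

The coefficient $b$ in \eqref{eq:brackets} is only known to be $C^{1-}$. The next lemma deals with it, and is the reason for the integral in the norm $\|\cdot\|_*$.

\begin{lemm}\label{l:mult}
For $u\in C^\infty(\M)$, one has $\|J(bu)\|\lesssim\|u\|_*$.
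\end{lemm}
\begin{proof}
Put $y_\tau=J_\tau^2u$. By \eqref{eq:J},
\[
u=Ju+\int_0^\kappa\tau Sy_\tau\,\frac{d\tau}\tau,\qquad\|y_\tau\|+\|\tau Sy_\tau\|\lesssim\|J_\tau u\|.
\]
Fix $\beta\in(\sigma,1)$. Mollifying $b\in C^\beta$ at scale $\tau$ gives a smooth $b_\tau$ with $|b-b_\tau|+\tau|Sb_\tau|\lesssim\tau^\beta$. Write
\[
b\,\tau Sy_\tau=(b-b_\tau)\,\tau Sy_\tau-\tau(Sb_\tau)y_\tau+\tau S(b_\tau y_\tau).
\]
Since $JS=(1-J)/\kappa$, we get
\[
\|J(b\,\tau Sy_\tau)\|\lesssim(\tau^\beta+\tau/\kappa)\|J_\tau u\|\lesssim(\tau/\kappa)^\beta\|J_\tau u\|.
\]
Integrate against $d\tau/\tau$, and use the Cauchy--Schwarz inequality and $\beta>\sigma$.
\end{proof}

\section{Unstable derivatives and the contact condition}\label{sec:band}

Throughout this section $s\in\Omega$, $u\in C^\infty(\M)$, and
\[
f:=(X+s-V)u,\qquad w:=Ju,\qquad z:=J^2u.
\]
We first compute the three derivatives of the $C^1$ function $z$.

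\begin{lemm}\label{l:z}
Put $D:=\|u\|_*+\|f\|_{\mc B}$. For small $\kappa$, one has $\kappa Sz=\mc O(\|u\|_*)$ and
\begin{align}
(X+s-V)z&=-2r(1-J)z+\mc O\big(\kappa\|u\|_*+\|f\|_*\big),\label{eq:Xz}\\
Uz&=2\kappa sJz+\mc O\big(\kappa^2|s|\,\|u\|_*+D\big).\label{eq:Uz}
\end{align}
\end{lemm}
\begin{proof}
The first claim holds because $\kappa Sz=w-z$. By \eqref{eq:comX},
\begin{align*}
(X+s-V)w&=Jf-r(1-J)w+\mc O(\kappa\|u\|_*),\\
(X+s-V)z&=J(X+s-V)w-r(1-J)z+\mc O(\kappa\|u\|_*).
\end{align*}
Insert the first line in the second and commute $J$ with $r$ by \eqref{eq:comq}. This proves \eqref{eq:Xz}. It also shows that $XJv=-sJv+\mc O(D)$ for $v\in\{u,w\}$.

For these two functions $v$, \eqref{eq:comY} and \eqref{eq:brackets} give
\[
UJv=J\big(Uv-\kappa XJv-\kappa a\,UJv-b(v-Jv)\big).
\]
The contribution of $b$ is $\mc O(\|u\|_*)$, by Lemma \ref{l:mult} if $v=u$ and trivially if $v=w$. Therefore
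\[
(1+\kappa Ja)\,UJv=JUv+\kappa sJ^2v+\mc O(D),
\]
and $(1+\kappa Ja)^{-1}=1+\mc O(\kappa)$ as an operator on $L^2$. Take first $v=u$. Lemma \ref{l:energy} gives $JUu=\mc O(D)$, so
\[
Uw=\kappa sz+\mc O\big(\kappa^2|s|\,\|u\|_*+D\big).
\]
Substituting this in the case $v=w$ gives \eqref{eq:Uz}.
\end{proof}

We come to the main estimate. In it, the constants may also depend on $C_0$.

\begin{prop}\label{p:band}
Fix $C_0>0$, and let $\kappa$ be small enough. Let $s\in\Omega$ satisfy $|\Re s|\le C_0$ and $|\Im s|\ge\kappa^{-2}$. Suppose that $\Re s-V+r/2$ is either $\ge c$ on $\M$ or $\le-c$ on $\M$. Then
\begin{equation}\label{eq:main}
\|u\|_*\lesssim\|f\|_*+\frac{\|JUf\|}{\kappa|\Im s|}.
\end{equation}
\end{prop}
\begin{proof}
Put $\omega:=\Im s$, $y:=\sqrt r\,z\in C^1(\M)$ and
\[
E:=\kappa\|u\|_*+\|f\|_*+\frac{\|JUf\|}{\kappa|\omega|}.
\]
We have $s=i\omega+\mc O(1)$ and $(\kappa|\omega|)^{-1}\le\kappa$. So Lemma \ref{l:z}, the Leibniz rule and \eqref{eq:comq} give
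\[
\kappa Sy=\mc O(\|u\|_*),\qquad Xy=-i\omega\big(y+\mc O(E)\big),\qquad Uy=2i\kappa\omega\big(Jy+\mc O(E)\big).
\]
Insert these in Lemma \ref{l:stokes} and divide by $\omega$:
\[
4\Re\cjg Jy,\kappa Sy\cjd=-\|y\|^2+\mc O(E\|u\|_*).
\]
The adjoint of $S$ is $-S-\operatorname{div}S$, and $\kappa SJ=1-J$. Hence, by \eqref{eq:Q},
\[
\Re\cjg Jy,\kappa Sy\cjd=-\Re\cjg(1-J)y,y\cjd+\mc O(\kappa\|y\|^2)=-Q_\kappa(z)+\mc O(E\|u\|_*).
\]
We have shown that
\[
Q_\kappa(z)=\tfrac14\cjg rz,z\cjd+\mc O(E\|u\|_*).
\]
Now pair \eqref{eq:Xz} with $z$ and take real parts. This gives
\[
\big\cjg(\Re s-V+\tfrac r2)z,z\big\cjd=\mc O(E\|u\|_*),
\]
so $\|z\|^2\lesssim E\|u\|_*$ by the sign assumption. Lemma \ref{l:energy} then yields $\|u\|_*^2\lesssim E\|u\|_*+E^2$, that is, $\|u\|_*\lesssim E$. For small $\kappa$, the term $\kappa\|u\|_*$ in $E$ is absorbed by the left side.
\end{proof}

\section{Proof of the main theorem}

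\begin{proof}[Proof of Theorem \ref{th:2}]
The regions grow as $\eps$ decreases, so we may assume $\eps<\nu_{\min}$. Fix $j\in\{0,1\}$ with $\mc S_j(\eps)\neq\emptyset$, and put
\[
\sigma:=\tfrac12\quad\text{if }j=0,\qquad\sigma:=1-\frac\eps{2\nu_{\min}}\quad\text{if }j=1.
\]
We claim that $\mc S_j(\eps)$ contains finitely many resonances and that, for $s\in\mc S_j(\eps)$ with $|s|$ large,
\begin{equation}\label{eq:cutoff}
\|R(s)f\|_{H_h^{-1}}\le Ch^{-\sigma}\big(\|f\|+|s|^{-1}\|f\|_{H^1}\big),\qquad f\in C^\infty(\M),\quad0<h\le1.
\end{equation}

The claim is unaffected by conjugating $P$ by a smooth positive function. To prove it we may thus assume \eqref{eq:pointwise} with $\delta=c:=\eps/8$, so that $r>0$. For $s$ in the closure of $\mc S_j(\eps)$ we then have $\Re s-V+\sigma r\ge\eps/4$, and this closure lies in $\Omega$. For the same $s$, the function $\Re s-V+r/2$ is $\ge c$ if $j=0$, and $\le-c$ if $j=1$. When $\Re s\ge\sup V+1$, there are no resonances and $\|R(s)\|_{L^2\to L^2}\le1$. We may therefore restrict $\Re s$ to a bounded interval, and fix $\kappa$ so small that the results of Sections \ref{sec:energy} and \ref{sec:band} apply.

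Let $\mc B$ be the completion of $C^\infty(\M)$ for $\|\cdot\|_{\mc B}$. By \eqref{eq:compare} and Lemma \ref{l:energy}, it is a space of the type considered in Section \ref{sec:spaces}, and
\[
\|u\|_{\mc B}\lesssim\|(P-s)u\|_{\mc B}+\|J^2u\|,\qquad s\in\Omega.
\]
As $(X,S,U)$ is a continuous frame, Lemma \ref{l:z} shows that $J^2$ extends to a bounded map $\mc D(P)\to H^1(\M)$. By Rellich's theorem it is compact into $L^2$, so Lemma \ref{l:fredholm} applies.

If $s\in\mc S_j(\eps)$ and $|\Im s|\ge\kappa^{-2}$, then \eqref{eq:main} and Lemma \ref{l:energy} give $\|u\|_{\mc B}\lesssim\|(P-s)u\|_{\mc B}$ on $\mc D(P)$. Hence $s$ is not a resonance. The remaining part of $\mc S_j(\eps)$ is bounded, so it contains finitely many resonances. Applying \eqref{eq:main} to $u=-(P-s)^{-1}f\in\mc D(P)$ and using \eqref{eq:compare}, we obtain \eqref{eq:cutoff}. The claim is proved.

The case $h=1$ of \eqref{eq:cutoff} is the second bound in \eqref{eq:classical}. Now let $s=\lambda/h\in\mc S_j(\eps)$ with $|\Im\lambda|\in[A^{-1},A]$. Then \eqref{eq:cutoff} gives $\|R(s)\|_{H_h^1\to H_h^{-1}}=\mc O(h^{-\sigma})$. If $N\ge(j+1)/2$, we also have $\Re s>V_{\max}-N\nu_{\min}+\eps$. Proposition \ref{p:transfer}, with $2A$ in place of $A$, therefore gives
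\[
\|R(s)\|_{\mc H_h^N\to\mc H_h^N}=\mc O(h^{-\sigma}).
\]
Since $(hP-\lambda)^{-1}=h^{-1}R(s)$, this is \eqref{eq:semiclassical}. The first bound in \eqref{eq:classical} follows from the $L^2$ bound when $\Re s\ge\sup V+1$. Otherwise, take $N=\frac12$ and $h=|\Im s|^{-1}$ in the last display, and use \eqref{eq:sandwich}.
\end{proof}

\appendix
\section{Passing to the anisotropic Sobolev spaces}\label{app}

We prove Proposition \ref{p:transfer} by conjugating the propagator, as Faure, Roy and Sj\"ostrand do for maps \cite{FRS}. The threshold $V_{\max}-N\nu_{\min}$ for the Fredholm property is known; see \cite{Dy2} and the references there.

We use the following standard facts about semiclassical operators of variable order (see \cite[Appendix]{FRS}, \cite{DyZw} and \cite{Zw}). Principal symbols multiply under composition, and are pulled back by $\Phi_t$ under conjugation by $\varphi_t^*$. Elliptic operators have microlocal parametrices. An operator of order $\le0$ has $L^2$ norm at most the supremum of the modulus of its principal symbol, plus $o(1)$ as $h\to0$.

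\begin{proof}[Proof of Proposition \ref{p:transfer}]
Write $\mc H=\mc H_h^N$ and $L=N+1$. Let $\Omega_h$ be the set where $\Re s>V_{\max}-N\nu_{\min}+\eps$ and $|\Im s|<A/h$. We first show that, uniformly for small $h$ and $s\in\Omega_h$,
\begin{equation}\label{eq:LY}
\|u\|_{\mc H}\lesssim\|(P-s)u\|_{\mc H}+\|u\|_{H_h^{-L}},\qquad u\in C^\infty(\M).
\end{equation}

\emph{Step 1: the symbol of the propagator.} Let $t\ge0$. The pullback $\varphi_t^*$ is unitary on $L^2$, and $\varphi_t^*\Op_h(W)e^{t(P-s)}\Op_h(W)^{-1}$ is pseudodifferential. For large $|\xi|$ its principal symbol is
\[
k_t(\xi)=\bigg[e^{-ts+\int_0^tV\circ\varphi_{t'}dt'}\Big(\frac{|\Phi_t\xi|}{|\xi|}\Big)^{Nm(\Phi_t\xi)}\bigg]\,|\xi|^{N(m(\Phi_t\xi)-m(\xi))}.
\]
The bracket is homogeneous of degree $0$, and the last factor is at most $1$ by \eqref{eq:order}. So $e^{tP}$ is bounded on $\mc H$, uniformly for $t\in[0,1]$ and small $h$. Hence $\|e^{tP}\|_{\mc H\to\mc H}\le Ce^{Ct}$. This gives \eqref{eq:LY} for large $\Re s$, and we may suppose $\Re s$ bounded.

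Let $\xi$ be a unit covector in $E_u^*\oplus E_s^*=\{\xi(X)=0\}$, and suppose that $m(\Phi_T\xi)=m(\xi)=:\mu$. Fix $0<\nu<\nu_{\min}$. If $\mu<1$, then $\xi$ lies outside a fixed cone around $E_s^*$, so $|\Phi_T\xi|\gtrsim e^{\nu T}$. If $\mu>-1$, then $\Phi_T\xi$ lies outside a fixed cone around $E_u^*$, so $|\Phi_T\xi|\lesssim e^{-\nu T}$. For large $T$ these bounds are incompatible. Hence $\mu=\pm1$, and in both cases $|\Phi_T\xi|^\mu\lesssim e^{-\nu T}$. With $\nu$ close to $\nu_{\min}$, the bracket at such $\xi$ is therefore $\mc O(e^{-\eps T/2})$. Fix $T$ so that its modulus is at most $\frac14$.

Near any other direction of $\{\xi(X)=0\}$, the last factor of $k_T$ tends to $0$ as $|\xi|\to\infty$. By compactness, there is $\eta>0$ such that
\[
|k_T|\le\tfrac12\quad\text{on}\quad\Gamma_\eta:=\{|\xi(X)|<\eta|\xi|,\ |\xi|>1/\eta\}.
\]

\emph{Step 2: proof of \eqref{eq:LY}.} Let $B=\Op_h(\chi)$, where $0\le\chi\le1$ is a symbol of order $0$, supported in $\Gamma_\eta$ and equal to $1$ on $\Gamma_{\eta/2}$. By Step 1, $\|e^{T(P-s)}B\|_{\mc H\to\mc H}\le\frac34$ for small $h$. The principal symbol of $h(P-s)$ is $-i(\xi(X)+h\Im s)$, which is elliptic on the support of $1-\chi$ outside a fixed compact set. A parametrix therefore gives
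\[
\|(1-B)u\|_{\mc H}\lesssim h\|(P-s)u\|_{\mc H}+\|u\|_{H_h^{-L}}.
\]
Now \eqref{eq:LY} follows from the identity
\[
u=e^{T(P-s)}Bu+e^{T(P-s)}(1-B)u-\int_0^Te^{t(P-s)}(P-s)u\,dt.
\]

\emph{Step 3: duality.} The dual $\mc H'$ of $\mc H$ for the $L^2$ pairing is the space with weight $1/W$. The function $-m$ satisfies \eqref{eq:order} for the reversed flow, which has the same $\nu_{\min}$ and $V_{\max}$. So \eqref{eq:LY} also holds on $\mc H'$ for $P^*-\bar s$, where $P^*=X+V$ generates the adjoint semigroup. Since $C^\infty(\M)$ is a core for $P^*$, the domain of $P$ is the usual one, $\{u\in\mc H\mid Pu\in\mc H\}$.

The inclusion $\mc H\subset H_h^{-L}$ is compact. By Lemma \ref{l:fredholm}, $P-s$ is invertible on $\mc H$ whenever $s\in\Omega_h$ is not a resonance. Applying \eqref{eq:LY} and then its dual version, we conclude that
\begin{align*}
\|R(s)\|_{\mc H\to\mc H}&\lesssim1+\|R(s)\|_{\mc H\to H_h^{-L}}=1+\|R(s)^*\|_{H_h^L\to\mc H'}\\
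&\lesssim1+\|R(s)^*\|_{H_h^L\to H_h^{-L}}\lesssim1+\|R(s)\|_{H_h^1\to H_h^{-1}}.\qedhere
\end{align*}
\end{proof}

\end{document}
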